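\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[breaklinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\Cl{\mathcal C}
\def\HH{\mathcal H}
\def\PP{\mathcal P}
\def\UU{\mathcal U}
\def\EE{\mathcal E}
\def\ud{\,\mathrm d}
\def\la{\lambda}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\p{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks

\begin{document}

\title[Shortest paths between closed curves]{Shortest paths for the square root velocity metric on spaces of closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

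\begin{abstract}
We study the geodesic boundary value problem for the square root velocity metric on closed curves. Numerical evidence had suggested that it always has a minimizing solution. We show that this is false, even in the complete space of absolutely continuous curves: there is an open set of pairs of closed Lipschitz immersions which are not joined by any shortest path. This set contains pairs of polygons, as well as pairs formed by the circle and a smooth embedded plane curve. On the other hand, shortest paths exist and are unique up to an explicit distance, and they exist between all closed polygons modulo reparametrizations. The proofs treat the geodesic equation on Lipschitz curves as a system of particles which interact through finitely many integrals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Elastic shape analysis compares two outlines by looking for the cheapest deformation of one into the other. A standard choice for the cost is the square root velocity metric of Srivastava, Klassen, Joshi, and Jermyn \cite{SKJJ},
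\begin{equation}\label{eq:metric}
G_c(h,h)=\int_{S^1}\Big(|(D_sh)^\perp|^2+\frac14\langle D_sh,D_sc\rangle^2\Big)\ud s\,,
\end{equation}
which the transform $q=c_\theta/\sqrt{|c_\theta|}$ turns into the flat $L^2$-metric. Open curves are therefore joined by straight lines. Closed curves are subject to the constraint $\int|q|q\ud\theta=0$, and geodesics between them are computed numerically. Bauer, Bruveris, and Michor \cite[Section~3]{BBM} point to numerical evidence that minimizing geodesics still exist between any two closed curves. To our knowledge this has been neither proved nor disproved. We answer the question as follows.

\begin{main*}
Let $d\ge2$, and endow the space of absolutely continuous closed curves in $\R^d$ modulo translations with the length metric induced by \eqref{eq:metric}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a non-empty $W^{1,\infty}$-open set of pairs of Lipschitz immersions which are not joined by any shortest path. It contains pairs of plane polygons. It also contains pairs $(c_0,c_1)$, where $c_0$ is the unit circle and $c_1$ is a smooth embedded plane curve arbitrarily $C^1$-close to $-c_0$. After normalization, these pairs are not joined by a shortest path in the space of unit length curves either.
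\item Any two curves of unit length at distance less than $6/5$ are joined by a unique shortest path. If they are polygons on a common grid, then the path consists of polygons on that grid.
\item Modulo reparametrizations, any two closed polygons are joined by a shortest path.
\end{enumerate}
\end{main*}

The three parts are proved in Theorems~\ref{thm:main}, \ref{thm:local}, and~\ref{thm:shape}. The space and its distance are specified in Definition~\ref{def:space}.

\subsection*{Existence of shortest paths}

Minimizing geodesics exist for Sobolev metrics of order at least two on closed curves \cite{Bru15} and for certain curvature-weighted Sobolev metrics on surfaces \cite{BMW}. For the first order metric of Younes, Michor, Shah, and Mumford \cite{YMSM}, closed plane curves are modeled by an infinite-dimensional Stiefel manifold, and Harms and Mennucci \cite{HM} showed that any two of its points are joined by a minimizing geodesic. By (i), their theorem has no analogue for \eqref{eq:metric}. It is well known that geodesics of first order metrics can leave the set of immersions. This is not the reason for (i), because we admit all absolutely continuous curves, and these form a complete space.

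Complete Hilbert manifolds with points that are not joined by a minimizing geodesic were constructed by Grossman \cite{Gro} and Atkin \cite{Atk}. Ekeland \cite{Eke} proved that such points are topologically exceptional. The open set in (i) refers to the topology of Lipschitz curves, which is finer than the one given by the distance.

\subsection*{Reparametrizations}

Optimal reparametrizations of open curves exist if one curve is a polygon \cite{LRK} or if both are $C^1$, and they may fail to exist for Lipschitz curves \cite{Bru16}. Results of this type for closed curves are given in \cite{BCK}. They concern the distance of the ambient space of open curves, so that the intermediate curves need not be closed. Statement (iii) is about the intrinsic distance. We do not decide whether it extends to smooth curves.

\subsection*{Solitons}

Our starting point is an idea of Bauer, Bruveris, Harms, and Michor \cite{BBHM}, who studied a different first order metric. They extend the geodesic equation to Lipschitz curves, where it is an ordinary differential equation in the spirit of Ebin and Marsden \cite{EM}. This equation involves only pointwise operations on $c_\theta$ and finitely many integrals. Hence polygons are totally geodesic, and polygonal geodesics are solitons.

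We apply this structure to the boundary value problem. Each path $t\mapsto q(t,\theta)$ is regarded as a particle, and the particles interact only through one $\R^d$-valued function $\la(t)$. A geodesic is shortest if and only if its particles minimize their individual actions. This forces every closed excursion from $0$, that is, every edge which grows out of a point and shrinks back to it, to have non-negative action. We construct a geodesic along which this condition breaks down while all of its own particles are still strict minimizers. Slightly beyond that time no shortest path exists. The Lipschitz setting is used even for the smooth examples: we steer $\la$ by means of a discontinuous initial velocity of $q$ and smooth the end point afterwards.

\subsection*{Structure of the article}

Section~\ref{sec:geo} derives the geodesic equation and characterizes shortest paths in terms of particles. Section~\ref{sec:local} treats nearby curves by polygonal approximation. Section~\ref{sec:cut} gives a criterion for non-existence, and Section~\ref{sec:circle} constructs a geodesic which satisfies it. Unparametrized polygons are the subject of Section~\ref{sec:shape}. Some estimates in $\R^d$ are collected in Appendix~\ref{sec:app}.

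\section{The geodesic equation on closed curves}\label{sec:geo}

In this section we reduce the minimality of a path of closed curves to the minimality of a family of paths in $\R^d$.

\begin{definition}\label{def:space}
Let $S^1=\R/(2\pi\mathbb Z)$, and write $L^2$ and $L^\infty$ for the spaces of $\R^d$-valued functions on $S^1$. The norm of $L^2$ is denoted by $\|\cdot\|$. We set
\[
F(a)=|a|a\quad(a\in\R^d)\,,\qquad \Phi(q)=\int_{S^1}F(q)\ud\theta\,,\qquad
\Cl=\{q\in L^2:\Phi(q)=0\}\,.
\]
The relation $c_\theta=F(q)$ identifies the closed cone $\Cl$ with the absolutely continuous closed curves modulo translations, and $\|q\|^2$ is the length of $c$. It identifies the Lipschitz immersions homeomorphically with $\Cl\cap\UU$, where
\[
\UU=\{q\in L^\infty:\essinf|q|>0\}
\]
carries the $L^\infty$-topology. The polygons on a given grid, with degenerate edges allowed, correspond to $\Cl\cap\PP$, where $\PP$ is the space of step functions on the grid.

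A path is an element $q$ of $\HH=H^1([0,1],L^2)$, and its energy is $E(q)=\int_0^1\|q_t\|^2\ud t$. The distance $\dist(q_0,q_1)$ is the infimum of $\sqrt E$ over all paths in $\Cl$ from $q_0$ to $q_1$. A minimizer is called a shortest path. Equivalently, it is a rectifiable path in $\Cl$ of least length, parametrized with constant speed.
\end{definition}

For $a\ne0$ and $v=a/|a|$ we have $DF(a)=|a|(I+vv^\top)$. This matrix is symmetric and even in $a$, and $DF(a)a=2F(a)$. By Lemma~\ref{lem:hess} the bilinear map $D^2F(a)$ has norm at most $2$. Thus $DF$ is Lipschitz on $\R^d$, and $\Phi$ is $C^1$ on $L^2$. With the convention $D^2F(0)=0$ we define for $q\in L^2\setminus\{0\}$ and $h\in L^2$
\[
A(q)=\int_{S^1}DF(q)^2\ud\theta\,,\qquad
\Lambda(q,h)=2A(q)^{-1}\int_{S^1}D^2F(q)(h,h)\ud\theta\,.
\]
Then $A(q)\ge\|q\|^2I$ and $|\Lambda(q,h)|\le4\|h\|^2/\|q\|^2$.

\begin{lemma}\label{lem:retract}
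There is a $C^1$ retraction $\Pi$ of an $L^2$-neighborhood of $\Cl\setminus\{0\}$ onto $\Cl\setminus\{0\}$ which is of the form $\Pi(q)=q+b(q)$ with $b(q)\in\R^d$. The distance is $L^2$-continuous on $(\Cl\setminus\{0\})^2$.
\end{lemma}

\begin{proof}
The equation $\Phi(q+b)=0$ has at most one solution $b\in\R^d$ because $F$ is the gradient of a strictly convex function. For $q\in\Cl\setminus\{0\}$ its derivative with respect to $b$ at $b=0$ is the positive definite matrix $\int DF(q)\ud\theta$. Hence the implicit function theorem provides $\Pi$. Applying $\Pi$ to line segments shows that $\dist(q,\tilde q)\le C\|q-\tilde q\|$ for all $\tilde q\in\Cl$ near $q$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $q_0,q_1\in\Cl$ and $\alpha_0,\alpha_1>0$. If $q_0$ and $q_1$ are joined by a shortest path, then so are $\alpha_0q_0$ and $\alpha_1q_1$. If $\|q_0\|=\|q_1\|=1$, and if the two points are joined by a shortest path within the unit sphere of $\Cl$, then they are joined by one in $\Cl$.
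\end{lemma}

\begin{proof}
We may assume that $\alpha_0=1$, and we write $\alpha=\alpha_1$ and $\chi(t)=1-t+\alpha t$. The formula $\tilde q(t)=\chi(t)\,q(\alpha t/\chi(t))$ defines a bijection from the paths in $\Cl$ joining $q_0$ to $q_1$ onto those joining $q_0$ to $\alpha q_1$. The first statement follows from the identity
\[
E(\tilde q)=\alpha E(q)+(\alpha-1)\big(\alpha\|q_1\|^2-\|q_0\|^2\big)\,.
\]
For the second statement, note that a path $r(t)\sigma(t)$ with $r>0$ and $\|\sigma\|=1$ has the same length as the plane path whose polar coordinates are $r$ and the arc length of $\sigma$. Let $\sigma$ be shortest in the unit sphere. If its length is less than $\pi$, then the chord of the flat sector spanned by $\sigma$ is shortest in $\Cl$. Otherwise the radial path through $0$ is shortest.
\end{proof}

\begin{theorem}\label{thm:geo}
Let $X$ be $L^2$ or a space $\PP$ of step functions. Let $q$ minimize $E$ among the paths in $\Cl\cap X$ with the same end points, and assume that $q(t)\neq0$ in $L^2$ for all $t$. Then there is a unique $\la\in L^\infty([0,1],\R^d)$, called the multiplier of $q$, such that
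\begin{equation}\label{eq:geo}
q_{tt}=-\tfrac12DF(q)\la\,.
\end{equation}
It is given by $\la=\Lambda(q,q_t)$ and satisfies $|\la(t)|\le4E(q)/\|q(t)\|^2$.
\end{theorem}

\begin{proof}
For any $q\in\HH$ one has $DF(q)_t=D^2F(q)q_t$, and $q_t=0$ almost everywhere on the set $\{(t,\theta):q(t,\theta)=0\}$. As $D^2F$ is bounded and continuous away from $0$, dominated convergence shows that $q\mapsto DF(q)$ is continuous in the norm of $H^1([0,1],L^2)$. Consequently the mapping
\[
\Psi\colon H^1_0([0,1],X)\to H^1_0([0,1],\R^d)\,,\qquad \Psi(\eta)=\Phi(q+\eta)\,,
\]
is $C^1$. Its derivative at $0$ has the bounded right inverse $\zeta\mapsto DF(q)A(q)^{-1}\zeta$. For $X=\PP$ we use here the observation of \cite{BBHM} that step functions are preserved by pointwise operations. Hence there is a Lagrange multiplier $\nu\in H^1_0([0,1],\R^d)^*$ with
\[
2\int_0^1\langle q_t,\eta_t\rangle_{L^2}\ud t=\nu\big(D\Phi(q)\eta\big)\,,\qquad\eta\in H^1_0([0,1],X)\,.
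\]
Inserting $\eta=DF(q)A(q)^{-1}\zeta$ and using $D\Phi(q)q_t=0$ gives
\[
\nu(\zeta)=2\int_0^1\big\langle q_t,DF(q)_tA(q)^{-1}\zeta\big\rangle_{L^2}\ud t=\int_0^1\langle\Lambda(q,q_t),\zeta\rangle\ud t\,.
\]
This proves \eqref{eq:geo} because $DF(q)\la$ takes values in $X$. The bound holds because $q$ has constant speed, and $\la$ is unique because $A(q)$ is invertible.
\end{proof}

\begin{definition}\label{def:particle}
Let $H=H^1([0,1],\R^d)$ with $\|\ga\|_H^2=|\ga(0)|^2+\int_0^1|\ga_t|^2\ud t$. We call its elements particles. We write $\p\ga=(\ga(0),\ga(1))\in\R^{2d}$ and $H_0=\ker\p$, and we let $\ell_y$ be the affine particle with $\p\ell_y=y$. Since $\HH=L^2(S^1,H)$, a path $q$ is a family of particles $q^\theta=q(\cdot,\theta)$. For $\la\in L^\infty([0,1],\R^d)$ the action of a particle is
\[
J_\la(\ga)=\int_0^1\big(|\ga_t|^2-\langle\la,F(\ga)\rangle\big)\ud t\,.
\]
We say that $\ga$ is $\la$-minimal if it minimizes $J_\la$ on $\ga+H_0$, and that $\la$ is admissible if $J_\la\ge0$ on $H_0$.
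\end{definition}

Three properties of the action will be used repeatedly. First, every path $q$ in $\Cl$ satisfies
\begin{equation}\label{eq:EJ}
E(q)=\int_{S^1}J_\la(q^\theta)\ud\theta\qquad\text{for every }\la\,.
\end{equation}
Second, $J_\la$ is positively homogeneous of degree two with Lipschitz derivative, so that
\begin{equation}\label{eq:expand}
J_\la(N\eta+\ga)=N^2J_\la(\eta)+N\,DJ_\la(\eta)\ga+O(\|\ga\|_H^2)\,,\qquad N>0\,,
\end{equation}
where the constant depends only on $\|\la\|_\infty$. In particular, if a $\la$-minimal particle exists, then $\la$ is admissible. Third, weak convergence in $H$ implies uniform convergence. Thus, if $\la_n\to\la$ weakly$^*$ and $\ga_n\to\ga$ weakly, then
\begin{equation}\label{eq:lsc}
J_\la(\ga)\le\liminf_n J_{\la_n}(\ga_n)\,,
\end{equation}
and $J_{\la_n}(\ga_n)\to J_\la(\ga)$ if $\ga_n\to\ga$ strongly. If each $\ga_n$ is $\la_n$-minimal, then its weak limit $\ga$ is $\la$-minimal. This follows by comparing $\ga_n$ to $\ga+\eta+\ell_{\p\ga_n-\p\ga}$ with $\eta\in H_0$.

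The next theorem is proved by a needle variation, as in Pontryagin's maximum principle, but in the variable $\theta$.

\begin{theorem}\label{thm:min}
A path in $\Cl$ is shortest if, for some $\la$, almost all of its particles are $\la$-minimal. Conversely, if $q$ is a shortest path which avoids $0\in\Cl$ and $\la$ is its multiplier, then almost all particles of $q$ are $\la$-minimal, and $\la$ is admissible.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{eq:EJ}. Suppose that the second one fails. As $H_0$ is separable, there are $h\in H_0$, $\delta>0$, and a set of positive measure on which $\|q^\theta\|_H$ is bounded and $J_\la(q^\theta+h)\le J_\la(q^\theta)-\delta$. Let $S$ be a subset of small measure $m>0$. Then $\mathbf 1_Sh$ has norm $O(\sqrt m)$ in $\HH$, whereas
\[
\Psi(\mathbf 1_Sh)=\int_S\big(F(q^\theta+h)-F(q^\theta)\big)\ud\theta
\]
has norm $O(m)$ in $H_0$. Since $\Psi$ is a $C^1$ submersion at $0$, there is $k\in L^2(S^1,H_0)$ of norm $O(m)$ with $\Psi(\mathbf 1_Sh+k)=0$. The functional $L(\eta)=\int J_\la(q^\theta+\eta^\theta)\ud\theta$ is $C^1$ on $L^2(S^1,H_0)$, and $DL(0)=0$ by \eqref{eq:geo}. Therefore
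\[
E(q+\mathbf 1_Sh+k)=L(\mathbf 1_Sh+k)=L(\mathbf 1_Sh)+o(m)\le E(q)-\delta m+o(m)\,,
\]
which is impossible for small $m$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $q_n$ be paths in $\Cl$ whose particles are $\la_n$-minimal and satisfy $\|q_n^\theta\|_H\le C(1+|\p q_n^\theta|)$. Assume that $\la_n\to\la$ weakly$^*$ and that $(q_n(0),q_n(1))\to z$ in $L^2\times L^2$. Assume further that for almost every $\theta$ there is at most one $\la$-minimal particle with end points $z(\theta)$. Then the pair $z$ is joined by a shortest path with $\la$-minimal particles.
\end{lemma}

\begin{proof}
Along a subsequence the end points converge almost everywhere and are dominated by a square integrable function. For almost every $\theta$ the sequence $q_n^\theta$ is bounded, and its weak limit points are $\la$-minimal with end points $z(\theta)$. Hence it converges weakly to some $q^\theta$. This defines $q\in\HH$, and $\Phi(q(t))=0$ for all $t$ by dominated convergence. Now Theorem~\ref{thm:min} applies.
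\end{proof}

\section{Shortest paths between nearby curves}\label{sec:local}

The bound on the multiplier in Theorem~\ref{thm:geo} does not depend on the grid. This allows us to pass from polygons to arbitrary curves.

\begin{theorem}\label{thm:local}
Let $q_0,q_1\in\Cl$ satisfy $\|q_0\|=\|q_1\|=1$ and $\dist(q_0,q_1)<6/5$. Then there is a unique shortest path from $q_0$ to $q_1$. If $q_0$ and $q_1$ belong to a space $\PP$ of step functions, then the path lies in $\PP$.
\end{theorem}

\begin{proof}
Take a path in $\Cl$ from $q_0$ to $q_1$ of energy less than $36/25$. It avoids $0$ because its length is less than $2$. We project it orthogonally onto the space $\PP_n$ of step functions on the $n$-th dyadic grid, apply $\Pi$, and multiply by the affine function of $t$ which normalizes both end points. The resulting paths lie in $\Cl\cap\PP_n$ and converge in $\HH$ to the original one.

As $\PP_n$ is finite-dimensional, their end points are joined by a path $q_{(n)}$ of least energy in $\Cl\cap\PP_n$. For large $n$ its energy $E_n$ is less than $36/25$, so it avoids $0$ and solves \eqref{eq:geo} with a multiplier $\la_n$. From $\langle q_{(n)},DF(q_{(n)})\la_n\rangle_{L^2}=2\langle\Phi(q_{(n)}),\la_n\rangle=0$ we get $\p_t^2\|q_{(n)}\|^2=2E_n$. Therefore
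\[
\|q_{(n)}(t)\|^2=1-E_nt(1-t)\ge\frac{16}{25}\,,\qquad\|\la_n\|_\infty\le9\,.
\]
For any $\la$ with $\|\la\|_\infty\le9$, any $\ga\in H$, and any $\eta\in H_0$ we have
\[
J_\la(\ga+\eta)-J_\la(\ga)-DJ_\la(\ga)\eta\ge\int_0^1\big(|\eta_t|^2-9|\eta|^2\big)\ud t\ge\Big(1-\frac9{\pi^2}\Big)\|\eta\|_H^2\,.
\]
Thus $J_\la$ has exactly one critical point with given end points $y$. It is $\la$-minimal, and its norm is at most $C|y|$. Hence Lemma~\ref{lem:limit} applies to a subsequence along which $\la_n$ converges weakly$^*$ to some $\la$, and yields a shortest path $q$ with $\la$-minimal particles. By \eqref{eq:EJ} the particles of any other shortest path are also $\la$-minimal, which proves uniqueness. The last statement holds because $q^\theta$ is determined by $(q_0(\theta),q_1(\theta))$.
\end{proof}

\section{Geodesics beyond a cut point}\label{sec:cut}

We now consider a geodesic which ceases to be shortest because its multiplier ceases to be admissible. We show that no other path takes over.

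\begin{definition}\label{def:critical}
Let $q\in C^2([0,1+s_0],L^\infty)$, $s_0>0$, be a solution of \eqref{eq:geo} with values in $\Cl\cap\UU$ and continuous multiplier $\la$. For $0\le s\le s_0$ and $t\in[0,1]$ we set
\[
q_s(t)=q((1+s)t)\,,\qquad\la_s(t)=(1+s)^2\la((1+s)t)\,,\qquad z_s=(q(0),q(1+s))\,.
\]
Then $q_s$ solves \eqref{eq:geo} with multiplier $\la_s$. The symbols $q^\theta$ and $J_\la$ refer to the interval $[0,1]$. We call $q$ critical if the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item There are $\alpha>0$ and a compact set $\Gamma\subset H$ of nowhere vanishing particles, which contains almost every $q^\theta$, such that
\[
J_\la(\ga+\eta)-J_\la(\ga)\ge\alpha\min\big(\|\eta\|_H^2,\|\eta\|_H\big)\,,\qquad\ga\in\Gamma,\ \eta\in H_0\,.
\]
\item The multiplier $\la_s$ is not admissible for any $s\in(0,s_0]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:cut}
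Let $q$ be critical. Then there is $\delta>0$ such that the closed $\delta$-neighborhood $K\subset\R^{2d}$ of the convex hull of $\p\Gamma=\{\p\ga:\ga\in\Gamma\}$ has the following property. For each sufficiently small $s>0$ there is an $L^2$-neighborhood of $z_s$ in $\Cl\times\Cl$ in which no pair with values in $K$ is joined by a shortest path.
\end{theorem}

\begin{proof}
By (a) and \eqref{eq:EJ} the restriction of $q$ to $[0,1]$ is the only shortest path joining the pair $z_0$. In particular it is strictly shorter than the radial path through $0$, that is, $\dist(z_0)<\|q(0)\|+\|q(1)\|$. Any shortest path $\tilde q$ satisfies
\[
2\|\tilde q(t)\|\ge\|\tilde q(0)\|+\|\tilde q(1)\|-\dist(\tilde q(0),\tilde q(1))\,.
\]
By Lemma~\ref{lem:retract} and Theorem~\ref{thm:geo}, all shortest paths whose end points are $L^2$-close to $z_0$ therefore avoid $0$ and have multipliers in a fixed closed ball $\mathcal B$ of $L^\infty([0,1],\R^d)$. We take $\mathcal B$ large enough to contain all $\la_s$ and give it the weak$^*$ topology, which is compact and metrizable.

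{\bfseries Step 1.} \emph{If the end points $z^n$ of shortest paths $q_n$ converge to $z_0$ in $L^2$, then their multipliers $\la_n$ converge to $\la$ in $\mathcal B$.} Let $\tilde\la$ be the limit of a subsequence. By Theorem~\ref{thm:min} we have for each $\eta\in L^2(S^1,H_0)$
\[
\dist(z^n)^2=\int_{S^1} J_{\la_n}(q_n^\theta)\ud\theta\le\int_{S^1} J_{\la_n}\big(q^\theta+\eta^\theta+\ell_{z^n(\theta)-z_0(\theta)}\big)\ud\theta\,.
\]
In the limit we obtain $\dist(z_0)^2\le\int J_{\tilde\la}(q^\theta+\eta^\theta)\ud\theta$, with equality at $\eta=0$ by \eqref{eq:EJ}. Thus $q$ solves \eqref{eq:geo} on $[0,1]$ with multiplier $\tilde\la$, and $\tilde\la=\la$.

{\bfseries Step 2.} \emph{There are $\delta,C>0$ such that for all $\tilde\la\in\mathcal B$ near $\la$, every $\tilde\la$-minimal particle with end points in $K$ has norm at most $C$.} The multiplier $\la$ is admissible by (a). Let $\eta\in H_0$ satisfy $J_\la(\eta)=0$. Then $\eta$ minimizes $J_\la$ on $H_0$, so $DJ_\la(\eta)\ga$ is a linear function of $\p\ga$. Letting $N\to\infty$ in \eqref{eq:expand} and using (a) shows that it is at least $\alpha\|\eta\|_H$ for $\ga\in\Gamma$. Since $|DJ_\la(\eta)\ell_y|\le C\|\eta\|_H|y|$, we can choose $\delta$ independently of $\eta$ such that
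\begin{equation}\label{eq:transversal}
DJ_\la(\eta)\ell_y\ge\frac\alpha2\|\eta\|_H\,,\qquad y\in K\,.
\end{equation}
Suppose that the claim fails for this $\delta$. Then there are $\la_n\to\la$ and $\la_n$-minimal particles $N_n\eta_n+\ell_{y_n}$ with $y_n\in K$, $\eta_n\in H_0$, $\|\eta_n\|_H=1$, and $N_n\to\infty$. We may assume that $y_n\to y$ and that $\eta_n\to\eta$ weakly. Comparison with $\ell_{y_n}$ and \eqref{eq:expand} give
\[
N_n^2J_{\la_n}(\eta_n)+N_nDJ_{\la_n}(\eta_n)\ell_{y_n}\le C\,.
\]
Here $J_{\la_n}(\eta_n)\ge0$ because $\la_n$ is admissible, and $DJ_{\la_n}(\eta_n)\ell_{y_n}\to DJ_\la(\eta)\ell_y$. It follows that $DJ_\la(\eta)\ell_y\le0$ and that $J_{\la_n}(\eta_n)\to0$. The latter means that $\int_0^1\langle\la,F(\eta)\rangle\ud t=1$, so $\eta\neq0$. It also implies $J_\la(\eta)=0$ by \eqref{eq:lsc} and admissibility. This contradicts \eqref{eq:transversal}.

{\bfseries Step 3.} \emph{There is $r>0$ such that for all $\tilde\la\in\mathcal B$ near $\la$, all $\ga\in\Gamma$, and all $y\in\R^{2d}$, the action $J_{\tilde\la}$ is strictly convex on
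\[
V(\ga,y)=\{\tilde\ga\in H:\p\tilde\ga=y,\ \|\tilde\ga-\ga\|_\infty<r\}\,.
\]}
For small $r$ these particles stay away from $0$, and
\[
D^2J_{\tilde\la}(\tilde\ga)(\eta,\eta)=2\|\eta\|_H^2-\int_0^1\langle\tilde\la,D^2F(\tilde\ga)(\eta,\eta)\rangle\ud t\,,\qquad\eta\in H_0\,.
\]
By (a) this is at least $2\alpha\|\eta\|_H^2$ if $\tilde\la=\la$ and $\tilde\ga=\ga$. Replacing $\ga$ by $\tilde\ga$ causes an error of order $r\|\eta\|_H^2$. The functions $D^2F(\ga)(\eta,\eta)$ with $\ga\in\Gamma$ and $\|\eta\|_H\le1$ form a relatively compact subset of $L^1$, and convergence in $\mathcal B$ is uniform on such sets. This proves the claim.

{\bfseries Step 4.} \emph{There is $\delta'\in(0,\delta)$ such that for all $\tilde\la\in\mathcal B$ near $\la$, all $\ga\in\Gamma$, and all $y$ with $|y-\p\ga|\le\delta'$, every $\tilde\la$-minimal particle with end points $y$ lies in $V(\ga,y)$.} Otherwise there are $\la_n\to\la$, $\ga_n\to\ga$ in $\Gamma$, and $\la_n$-minimal particles $\tilde\ga_n$ with $\p\tilde\ga_n\to\p\ga$ and $\|\tilde\ga_n-\ga_n\|_\infty\ge r$. By Step~2 a subsequence of $\tilde\ga_n$ converges weakly and uniformly. The limit is $\la$-minimal, has the same end points as $\ga$, and differs from $\ga$. This contradicts (a).

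{\bfseries Step 5.} Let $W$ be a closed neighborhood of $\la$ in $\mathcal B$ on which Steps~2--4 hold. By Step~1 there is an $L^2$-open neighborhood $Z$ of $z_0$ such that all shortest paths with end points in $Z$ avoid $0$ and have multipliers in $W$. Let $s>0$ be so small that $z_s\in Z$, $\la_s\in W$, $\|z_s-z_0\|_\infty\le\delta'$, and $q_s^\theta\in V(q^\theta,z_s(\theta))$ for almost every $\theta$.

Suppose that $z_s$ is joined by a shortest path $\tilde q$. By Theorem~\ref{thm:min} and Step~4, $\tilde q^\theta$ belongs to $V(q^\theta,z_s(\theta))$ for almost every $\theta$. On this set $J_{\la_s}$ is convex and has the critical point $q_s^\theta$. Hence
\[
E(\tilde q)=\int_{S^1}J_{\la_s}(\tilde q^\theta)\ud\theta\ge\int_{S^1}J_{\la_s}(q_s^\theta)\ud\theta=E(q_s)\,.
\]
Thus $q_s$ is shortest, and $\la_s$ is admissible by Theorem~\ref{thm:min}. This contradicts (b).

Finally, suppose that $z_s$ is the $L^2$-limit of pairs with values in $K$ which are joined by shortest paths. Along a subsequence their multipliers converge to some $\tilde\la\in W$, and their particles are uniformly bounded by Step~2. By Steps~3 and~4 there is, for almost every $\theta$, at most one $\tilde\la$-minimal particle with end points $z_s(\theta)$. Lemma~\ref{lem:limit} then gives a shortest path joining $z_s$, which we have just excluded.
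\end{proof}

\section{A critical geodesic starting at the circle}\label{sec:circle}

In this section we construct a critical geodesic by perturbing a path from the circle to its negative. It is convenient to work with the equation
\begin{equation}\label{eq:osc}
q_{\tau\tau}+q=-\tfrac12DF(q)\la\,,\qquad\la=\Lambda(q,q_\tau)\,,\qquad\tau\in[0,\pi]\,,
\end{equation}
which will be transformed into \eqref{eq:geo} at the end.

\begin{lemma}\label{lem:ode}
Equation \eqref{eq:osc} is a smooth second order differential equation on $\UU$. A solution with $\Phi(q)=0$ and $D\Phi(q)q_\tau=0$ at $\tau=0$ remains in $\Cl$.
\end{lemma}

\begin{proof}
Composition with a smooth function on $\R^d\setminus\{0\}$ is a smooth mapping from $\UU$ to the essentially bounded functions \cite[Appendix~A]{BBHM}. This gives the first statement. The second one follows from
\[
\Phi(q)_{\tau\tau}=D\Phi(q)q_{\tau\tau}+\tfrac12A(q)\la=-D\Phi(q)q=-2\Phi(q)\,.\qedhere
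\]
\end{proof}

We identify $\R^2$ with $\R^2\times\{0\}\subset\R^d$, let $e$ be the first unit vector, and write $\bar a=(a_1,-a_2)$ for $a\in\R^2$. The following functions on $\R^d$ are studied in Appendix~\ref{sec:app}:
\begin{equation}\label{eq:functions}
\begin{gathered}
f(a)=a_1|a|\,,\qquad g(a)=|a|^2-f(a)\,,\qquad k(a)=-\p_1g(a)=\frac{(|a|-a_1)^2}{|a|}\,,\\
B(a,\xi)=g(a+\xi)-g(a)-\langle\nabla g(a),\xi\rangle\,,\qquad\omega(\xi)=\min(|\xi|^2,|\xi|)+g(\xi)\,.
\end{gathered}
\end{equation}
Note that $\nabla f(a)=DF(a)e$ is even in $a$.

\begin{definition}\label{def:data}
Let $u(\theta)=(\cos\theta,\sin\theta)\in\Cl$, which represents the unit circle. Let $D$ be a closed disc in the open quadrant $\{a_1<0<a_2\}$ of $\R^2$. Choose a measurable function $n\colon(0,\pi/2)\to D$ whose essential range on every subinterval is all of $D$. For instance, enumerate the pairs $(I_j,n_j)$ of a rational subinterval and a rational point of $D$, choose inductively disjoint nowhere dense compact sets $S_j\subset I_j$ of positive measure, and let $n=n_j$ on $S_j$. We define $p\in L^\infty$ by
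\[
p(\theta)=(1+\cos^2\theta)\,n(\theta)\ \text{ on }(0,\pi/2)\,,\qquad p(-\theta)=\overline{p(\theta)}\,,\qquad p(\theta+\pi)=-p(\theta)\,,
\]
and we set
\[
x^\theta(\tau)=u(\theta)\cos\tau+p(\theta)\sin\tau\,,\qquad
M(\tau,\sigma)=\int_{S^1}\big\langle\nabla f(x^\theta(\tau)),\nabla f(x^\theta(\sigma))\big\rangle\ud\theta\,.
\]
Let $\EE$ be the compact set of all ellipses $x(\tau)=a\cos\tau+b\sin\tau$ with $(a,b)$ in the essential range of $(u,p)$.
\end{definition}

By the choice of the quadrant, $|\det(u,p)|$ is bounded away from $0$. Hence the ellipses in $\EE$ stay uniformly away from the origin, $M$ is smooth, and $M(\tau,\tau)>0$. We have $\nabla f(u)=(1+\cos^2\theta,\cos\theta\sin\theta)$, $\nabla f(0,\pm1)=e$, and $k(0,\pm1)=1$. Therefore, as $D$ approaches the point $(0,1)$,
\[
\kappa:=\frac{M(0,\pi/2)}{M(0,0)}\longrightarrow\frac{\int(1+\cos^2\theta)^2\ud\theta}{\int(1+3\cos^2\theta)\ud\theta}=\frac{19}{20}\,.
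\]
The construction rests on the fact that this number is less than one. We fix $D$ such that
\begin{equation}\label{eq:margin}
0<\kappa<0.96\,,\qquad k\big(x(\pi/2)\big)\ge0.99\big(1+x_1(0)^2\big)\quad\text{for all }x\in\EE\,.
\end{equation}
The linear response of the closure constraint to a small multiplier is described by the operator
\[
R\colon L^2(0,\pi)\to H^2(0,\pi)\,,\qquad R\mu(\tau)=\frac12\int_0^\tau\sin(\tau-\sigma)M(\tau,\sigma)\mu(\sigma)\ud\sigma\,,
\]
which acts on real-valued functions. The next lemma selects the multiplier which we want to produce.

\begin{lemma}\label{lem:weight}
There are $\mu\in L^2(0,\pi)$ and $\beta>0$ such that $R\mu\in H^2_0(0,\pi)$ and
\begin{equation}\label{eq:weight}
\int_0^\pi\mu(\tau)B\big(x(\tau),\xi\sin\tau\big)\ud\tau\ge\beta\,\omega(\xi)\,,\qquad x\in\EE,\ \xi\in\R^d\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $R\mu$ and its derivative always vanish at $0$. They vanish at $\pi$ if and only if $\mu$ annihilates the two functions
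\[
\sin\sigma\,M(\pi,\sigma)\,,\qquad-\cos\sigma\,M(\pi,\sigma)+\sin\sigma\,\p_\tau M(\pi,\sigma)\,.
\]
We first take for $\mu$ the signed measure
\[
\delta_{\pi/2}-\frac{\kappa_0\delta_h+\kappa_1\delta_{\pi-h}}{2\sin h}
\]
with small $h>0$. After multiplying the second condition by $\sin h$ we obtain a linear system for $(\kappa_0,\kappa_1)$. As $M$ is $\pi$-periodic in each variable, this system converges for $h\to0$ to a non-singular one, which is equivalent to $\kappa_0+\kappa_1=2\kappa$, $\kappa_0=\kappa_1$. Thus for small $h$ it has a unique solution, and $\kappa_0,\kappa_1\to\kappa$.

The left hand side of \eqref{eq:weight} now equals $B(x(\pi/2),\xi)-L(\xi)$, where
\[
L(\xi)=\frac{\kappa_0B(x(h),\xi\sin h)+\kappa_1B(x(\pi-h),\xi\sin h)}{2\sin h}\,.
\]
Since $|x(0)|=1$ and $x(\pi)=-x(0)$, we have $k(x(0))+k(x(\pi))=2(1+x_1(0)^2)$. Lemma~\ref{lem:B}(ii) implies $B(a,s\xi)\le1.01\,s\,k(a)|\xi|+404\,s^2g(\xi)$. Hence, for all small $h$ and uniformly in $x\in\EE$,
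\[
L(\xi)\le0.98\big(1+x_1(0)^2\big)|\xi|+\tfrac18g(\xi)\,.
\]
Together with Lemma~\ref{lem:B}(iii) and \eqref{eq:margin} this gives
\[
B(x(\pi/2),\xi)-L(\xi)\ge0.01|\xi|+\tfrac18g(\xi)-C
\]
with $C$ independent of $h$. This proves \eqref{eq:weight} for $|\xi|\ge\rho$, where $\rho$ is independent of $h$.

The points $x(\pi/2)$ form a compact set which is disjoint from the ray $\R_{\ge0}e$. By Lemma~\ref{lem:hess} the function $g$ is convex, and $D^2g$ is positive definite near this set. Hence there is $\beta'>0$ with $B(x(\pi/2),\xi)\ge\beta'|\xi|^2$ for $|\xi|\le\rho$. Moreover, $L(\xi)\le2|\xi|^2\sin h$ by Lemma~\ref{lem:B}(i), and $\omega(\xi)\le3|\xi|^2$. Fixing $h$ so small that also $\sin h\le\beta'/4$, we obtain \eqref{eq:weight} for all $\xi$.

Finally, we replace the three point masses by normalized indicator functions of short intervals and solve the linear system again. This changes $\kappa_0$ and $\kappa_1$ arbitrarily little. By Lemma~\ref{lem:B}(iv) the inequality \eqref{eq:weight} persists with a smaller $\beta$.
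\end{proof}

To produce this multiplier we perturb the initial velocity. For each even function $w\in L^\infty(S^1,\R)$ let
\[
Y_w(\tau)=\sin\tau\int_{S^1}\p_1f(x^\theta(\tau))\,w(\theta)\ud\theta\,.
\]

\begin{lemma}\label{lem:dense}
Every element of $H^2_0(0,\pi)$ is an $H^2$-limit of functions $Y_w$ with $Y_w'(0)=0$.
\end{lemma}

\begin{proof}
Let $\nu\in H^2(0,\pi)^*$ annihilate all $Y_w$, and consider
\[
\Theta(a,b)=\nu\big(\sin\tau\;\p_1f(a\cos\tau+b\sin\tau)\big)\,,\qquad a,b\in\R^2,\quad\det(a,b)>0\,.
\]
This function is real analytic on a connected open set and positively homogeneous of degree one. The function $\p_1f(x^\theta)$ is even in $\theta$, so $\Theta(u(\theta),p(\theta))=0$ for almost every $\theta\in(0,\pi/2)$. By the choice of $n$ and continuity, $\Theta(u(\theta),(1+\cos^2\theta)b)=0$ for all $\theta\in(0,\pi/2)$ and $b\in D$. By homogeneity $\Theta$ vanishes on an open set, and therefore identically.

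For $\delta>0$ let $\psi_\delta(\tau)=\p_1f(\cos\tau,\delta\sin\tau)$, which is smooth and $\pi$-periodic. We have shown that $\nu(\sin\tau\,\psi_\delta(\tau+\sigma))=0$ for all $\sigma$. Taking Fourier coefficients with respect to $\sigma$ gives
\[
\widehat{\psi_\delta}(2j)\;\nu\big(\sin\tau\,\exp(2ij\tau)\big)=0\,,\qquad j\in\mathbb Z\,.
\]
As $\delta\to0$, the functions $\psi_\delta$ converge uniformly to $2|\cos\tau|$, whose Fourier coefficients $\frac4\pi\frac{(-1)^{j+1}}{4j^2-1}$ do not vanish. Thus $\nu$ annihilates the product of $\sin\tau$ with any smooth $\pi$-periodic function. In particular it annihilates $C_c^\infty(0,\pi)$. By the Hahn--Banach theorem, $H^2_0(0,\pi)$ lies in the closure of the space of all $Y_w$. Along an approximating sequence we have $Y_w'(0)\to0$. Since $Y_1'(0)>0$, we can achieve $Y_w'(0)=0$ by subtracting small constants from the functions $w$.
\end{proof}

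\begin{lemma}\label{lem:steer}
There is $w\in L^\infty(S^1,\R)$ such that for small $\ep>0$ the solution $q^\ep$ of \eqref{eq:osc} with $q^\ep(0)=u$ and $q^\ep_\tau(0)=p+\ep we$ has the following properties. It exists on $[0,\pi]$, is $\R^2$-valued, lies in $\Cl\cap\UU$, and converges uniformly to $x^\theta(\tau)$ as $\ep\to0$. Its multiplier is $\ep\mu^\ep e$, where $\mu^\ep$ converges uniformly to a continuous function $\mu$ which satisfies \eqref{eq:weight} for some $\beta>0$.
\end{lemma}

\begin{proof}
Let $w$ be even with $Y_w'(0)=0$. The path $x^\theta(\tau)$ changes sign under $\theta\mapsto\theta+\pi$. As $D^2F$ is odd, it solves \eqref{eq:osc} with $\la=0$. By Lemma~\ref{lem:ode} the solution $q^\ep$ therefore exists on $[0,\pi]$ for small $\ep$ and depends smoothly on $\ep$. By uniqueness it is $\R^2$-valued and satisfies $q^\ep(\tau,-\theta)=\overline{q^\ep(\tau,\theta)}$. Its multiplier is thus parallel to $e$, and it has the form $\ep\mu^\ep e$ with $\mu^\ep=\mu_w+O(\ep)$ uniformly in $\tau$. Moreover, $D\Phi(u)p=0$ and $D\Phi(u)(we)=Y_w'(0)e=0$ by symmetry, so $q^\ep$ lies in $\Cl$.

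Differentiating \eqref{eq:osc} with respect to $\ep$ and solving the resulting linear equation gives
\[
\p_\ep|_{\ep=0}\,q^\ep(\tau,\theta)=w(\theta)e\sin\tau-\frac12\int_0^\tau\sin(\tau-\sigma)\mu_w(\sigma)\nabla f(x^\theta(\sigma))\ud\sigma\,.
\]
Differentiating the constraint $\int f(q^\ep)\ud\theta=0$ therefore yields $R\mu_w=Y_w$. For any $\mu$ the function $(R\mu)''(\tau)$ is the sum of $\frac12M(\tau,\tau)\mu(\tau)$ and a Volterra integral of $\mu$ with bounded kernel. Hence $\|\mu\|_{L^2}\le C\|R\mu\|_{H^2}$. By Lemma~\ref{lem:dense} we can choose $w$ such that $\mu_w$ is arbitrarily close in $L^2$ to the function of Lemma~\ref{lem:weight}. Then $\mu_w$ satisfies \eqref{eq:weight} by Lemma~\ref{lem:B}(iv).
\end{proof}

\begin{theorem}\label{thm:critical}
For each $\ep_0>0$ there is an $\R^2$-valued geodesic $q$, critical as a geodesic of curves in $\R^d$, such that $q(0)$ is a positive multiple of $u$ and $q(1)$ is a positive multiple of a function $v$ with $\|v+u\|_\infty<\ep_0$.
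\end{theorem}

\begin{proof}
We use the solution $q^\ep$ of Lemma~\ref{lem:steer} for small $\ep>0$.

{\bfseries Step 1.} \emph{The critical time.} Let $\ph$ be the solution of
\[
\ph''+(1+\ep\mu^\ep)\ph=0\,,\qquad\ph(0)=0\,,\quad\ph'(0)=1\,.
\]
Then $\ph\to\sin$ in $C^1[0,\pi]$ as $\ep\to0$, and $\ph(\pi)=-\ep\int_0^\pi\mu\sin^2\tau\ud\tau+o(\ep)$. Setting $\xi=-Ne$ in \eqref{eq:weight}, dividing by $2N^2$, and letting $N\to\infty$ shows that this integral is at least $\beta$. Hence the first positive zero $T$ of $\ph$ satisfies $T<\pi$, and $T\to\pi$ as $\ep\to0$. For $0<S\le\pi$ and $\ga\in H^1([0,S],\R^d)$ we define
\begin{align*}
I_S(\ga)&=\int_0^S\big(|\ga_\tau|^2-|\ga|^2-\ep\mu^\ep f(\ga)\big)\ud\tau\,,\\
Q_S(\ga)&=\int_0^S\big(|\ga_\tau|^2-(1+\ep\mu^\ep)|\ga|^2\big)\ud\tau\,.
\end{align*}
For $S>T$ the interval $(0,S)$ contains the conjugate point $T$. Therefore there is a real-valued $\psi\in H^1_0(0,S)$ with $Q_S(\psi e)<0$, and consequently
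\begin{equation}\label{eq:negative}
I_S(|\psi|e)=Q_S(\psi e)<0\,.
\end{equation}

{\bfseries Step 2.} \emph{Minimality of the particles.} Let $\Gamma$ be the set of solutions of
\[
\ga_{\tau\tau}+\ga=-\tfrac\ep2\mu^\ep\nabla f(\ga)
\]
on $[0,T]$ with initial values in the essential range of $(u,p+\ep we)$. It is compact in $H^1$ and contains almost every $q^\ep(\cdot,\theta)$. Each of its elements is uniformly within $O(\ep)$ of an ellipse in $\EE$ and thus vanishes nowhere. Let $\ga\in\Gamma$ and $\eta\in H^1_0([0,T],\R^d)$. Since $\ga$ is a critical point of $I_T$ and $f=|\cdot|^2-g$, we have
\[
I_T(\ga+\eta)-I_T(\ga)=Q_T(\eta)+\ep\int_0^T\mu^\ep B(\ga,\eta)\ud\tau\,.
\]
Write $\eta=\ph\xi+\zeta$, where $\xi\in\R^d$ is chosen such that $\zeta(\pi/2)=0$, and let $Z^2=\int_0^T|\zeta_\tau|^2\ud\tau$. The function $\ph\xi$ lies in the kernel of the quadratic form $Q_T$ on $H^1_0$. Wirtinger's inequality on $[0,\pi/2]$ and $[\pi/2,T]$ gives $\int_0^T|\zeta|^2\ud\tau\le Z^2/4$. Hence, for small $\ep$,
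\[
Q_T(\eta)=Q_T(\zeta)\ge\tfrac12Z^2\,.
\]
By \eqref{eq:weight} and Lemma~\ref{lem:B}(iv) we have for small $\ep$, uniformly in $\ga$ and $\xi$,
\[
\int_0^T\mu^\ep B(\ga,\ph\xi)\ud\tau\ge\frac\beta2\,\omega(\xi)\,.
\]
By Lemma~\ref{lem:B}(i) and (iv), $|B(\ga,\eta)-B(\ga,\ph\xi)|\le C\sqrt{\omega(\xi)}\,Z+CZ^2$ with $C$ independent of $\ep$. Combining these estimates and using Young's inequality, we obtain for small $\ep$
\[
I_T(\ga+\eta)-I_T(\ga)\ge\frac14Z^2+\frac{\ep\beta}4\,\omega(\xi)\,.
\]
We now fix $\ep$ so small that also $\|q^\ep(T)+u\|_\infty<\ep_0$. As $\|\eta\|_{H^1}\le C(Z+|\xi|)$, there is $\alpha>0$ such that
\begin{equation}\label{eq:strict}
I_T(\ga+\eta)-I_T(\ga)\ge\alpha\min\big(\|\eta\|_{H^1}^2,\|\eta\|_{H^1}\big)\,.
\end{equation}

{\bfseries Step 3.} \emph{Change of time.} We use the classical correspondence between the harmonic oscillator and the free particle. Fix $T'\in(T,\pi)$, and set for $\tau\in[0,T']$
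\[
\chi=\cos(\tau-T'/2)\,,\quad t=\tan(\tau-T'/2)\,,\quad\hat\ga(t)=\ga(\tau)/\chi\,,\quad\hat\la(t)=\chi^4\ep\mu^\ep(\tau)e\,.
\]
Then $\hat\ga_{tt}=\chi^3(\ga_{\tau\tau}+\ga)$. Hence $q^\ep$ is transformed into a solution of \eqref{eq:geo} in $\Cl\cap\UU$ with multiplier $\hat\la$. For $S\le T'$ the actions are related by
\[
\int_{t(0)}^{t(S)}\big(|\hat\ga_t|^2-\langle\hat\la,F(\hat\ga)\rangle\big)\ud t=I_S(\ga)+\Big[t\,|\ga|^2\Big]_{\tau=0}^{\tau=S}\,.
\]
After an affine change of $t$, the times $\tau=0$ and $\tau=T$ correspond to $t=0$ and $t=1$. Now \eqref{eq:strict} and \eqref{eq:negative} give conditions (a) and (b) of Definition~\ref{def:critical}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\mathcal O$ be the $L^\infty$-interior of the set of all pairs in $(\Cl\cap\UU)^2$ which are not joined by a shortest path. Then $\mathcal O$ contains pairs $(u,v)$, where $v$ is smooth, $\R^2$-valued, and arbitrarily close to $-u$ in $L^\infty$. Part \textup{(i)} of the Main Theorem holds for the set $\mathcal O$.
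\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:cut} to the geodesic of Theorem~\ref{thm:critical}. Choose $s>0$ so small that the conclusion of Theorem~\ref{thm:cut} holds, that $\|z_s-z_0\|_\infty<\delta/4$, and that $q(1+s)$ is still a positive multiple of a function at $L^\infty$-distance less than $\ep_0$ from $-u$.

Convolve both components of $z_s$ with a narrow even non-negative mollifier. The first component remains a positive multiple of $u$. By convexity, the values of the pair remain within $\delta/4$ of the convex hull of $\p\Gamma$, and the estimate for the second component is preserved. Next apply $\Pi$ to the second component. This adds a constant vector, which tends to $0$ with the width of the mollifier and lies in $\R^2$ by uniqueness. We obtain smooth pairs in $\Cl\times\Cl$ which converge to $z_s$ in $L^2$ and take values within $\delta/2$ of the convex hull of $\p\Gamma$. If the mollifier is narrow enough, then all pairs in an $L^\infty$-neighborhood of this smooth pair satisfy the hypotheses of Theorem~\ref{thm:cut}. By Lemma~\ref{lem:scale} we may rescale the two components separately. This gives $(u,v)\in\mathcal O$ with $v$ smooth and $\|v+u\|_\infty<\ep_0$.

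The curve $c_0$ represented by $u$ is the unit circle. The curve represented by $v$ is, up to translation, $C^1$-close to $-c_0$ and therefore embedded. The piecewise linear interpolations of both curves converge in $W^{1,\infty}$, so $\mathcal O$ contains pairs of plane polygons. The statement on curves of unit length follows from Lemma~\ref{lem:scale}.
\end{proof}

The spaces of polygons are totally geodesic, and by Theorem~\ref{thm:local} they reproduce small distances exactly. This is not true for large distances.

\begin{corollary}
There are two closed plane polygons on a common grid with the following property. On every finite refinement of the grid they are joined by a path of polygons of least length, and this length is strictly greater than their distance.
\end{corollary}

\begin{proof}
Take a pair of polygons in $\mathcal O$. Minimizers in $\Cl\cap\PP$ exist because this cone is closed and finite-dimensional, and none of them is shortest in $\Cl$.
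\end{proof}

\section{Relation to unparametrized curves}\label{sec:shape}

A weak reparametrization is an absolutely continuous, weakly increasing map $S^1\to S^1$ of degree one; cf.\@ \cite{LRK,Bru16}. It may be constant on an interval, which leaves room for a new edge. For polygons this restores existence. The proof uses measures on a space of paths, as in Brenier's generalized flows \cite{Bre}. Related transport problems with a constraint along the path are studied in \cite{CP,BCNN}.

\begin{theorem}\label{thm:shape}
Let $c_0$ and $c_1$ be closed piecewise linear immersions. Then the infimum of $E$ over all weak reparametrizations $\ph,\psi$ and all paths of closed curves from $c_0\circ\ph$ to $c_1\circ\psi$ is attained.
\end{theorem}

\begin{proof}
Let $(\ph_n,\psi_n,q_n)$ be a minimizing sequence, and let $N$ be the total number of vertices of the two polygons. We cut $S^1$ at one preimage of each vertex, under $\ph_n$ or $\psi_n$ respectively. This gives consecutive, possibly degenerate arcs $I_{n,1},\dots,I_{n,N}$. On $I_{n,j}$ each of the curves $c_0\circ\ph_n$ and $c_1\circ\psi_n$ moves forward along a single edge, and each edge is traversed by a cyclically consecutive block of arcs. After passing to a subsequence these blocks do not depend on $n$. Let $a_j$ and $b_j$ be the directions of the two edges which belong to the $j$-th arc, and let
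\[
X_j=\{\ga\in H:\|\ga\|_H\le1,\ \ga(0)\in\R_{\ge0}a_j,\ \ga(1)\in\R_{\ge0}b_j\}\,.
\]
This set is compact and metrizable in the weak topology. Let $m_{n,j}$ be the image of the measure $\|q_n^\theta\|_H^2\ud\theta$ on $I_{n,j}$ under $\theta\mapsto q_n^\theta/\|q_n^\theta\|_H\in X_j$. For each $n$ the masses add up to $E(q_n)$ plus the length of $c_0$. Hence we may assume that $m_{n,j}$ converges weakly to a measure $m_j$ on $X_j$.

Divide $S^1$ into consecutive arcs $I_1,\dots,I_N$ of equal length. If $m_j\neq0$, choose a Borel map $\ga_j\colon I_j\to X_j$ which sends normalized Lebesgue measure to $m_j/m_j(X_j)$, and set $q^\theta=(m_j(X_j)/|I_j|)^{1/2}\ga_j(\theta)$ on $I_j$. Otherwise set $q^\theta=0$ on $I_j$. Every Borel functional $\Theta$ on $H$ which is positively homogeneous of degree two and bounded on the unit ball satisfies
\[
\int_{I_{n,j}}\Theta(q_n^\theta)\ud\theta=\int_{X_j}\Theta\ud m_{n,j}\,,\qquad\int_{I_j}\Theta(q^\theta)\ud\theta=\int_{X_j}\Theta\ud m_j\,.
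\]
The functionals $F(\ga(t))$ are continuous on $X_j$. Therefore $q$ is a path in $\Cl$, and its end points traverse the edges of $c_0$ and $c_1$ monotonically, in the right order, and with the right lengths. Thus they represent weak reparametrizations of $c_0$ and $c_1$. The functional $\int_0^1|\ga_t|^2\ud t$ is lower semicontinuous on $X_j$, so $E(q)\le\liminf_n E(q_n)$.
\end{proof}

\appendix

\section{Pointwise estimates}\label{sec:app}

We prove here the properties of $F$ and of the functions \eqref{eq:functions} which were used above.

\begin{lemma}\label{lem:hess}
For $a\neq0$ one has $-2I\le D^2f(a)\le2I$, and $D^2F(a)$ has norm at most $2$. The function $g$ is convex, $\nabla g$ is $4$-Lipschitz, and $D^2g$ is positive definite outside of the ray $\R_{\ge0}e$.
\end{lemma}

\begin{proof}
Let $v=a/|a|$, and write $e=\alpha v+\beta v'$ with a unit vector $v'\perp v$. Then
\[
D^2f(a)(h,h)=2\langle e,h\rangle\langle v,h\rangle+\alpha\big(|h|^2-\langle v,h\rangle^2\big)\,.
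\]
Thus $D^2g(a)=2I-D^2f(a)$ is the direct sum of the matrix
\[
\begin{pmatrix}2-2\alpha&-\beta\\-\beta&2-\alpha\end{pmatrix}
\]
on the span of $v,v'$ and of $(2-\alpha)I$ on its orthogonal complement. This matrix has positive trace and determinant $3(1-\alpha)^2$. Hence $D^2g(a)\ge0$, and $D^2g(a)$ is definite unless $v=e$. The lower bound on $D^2f$ follows because $D^2f$ is odd. The bound on $D^2F$ follows because the calculation applies to $\langle e,F\rangle$ for any unit vector $e$. Since $g$ is $C^1$ on $\R^d$ and $0\le D^2g\le4I$ away from $0$, it is convex with $4$-Lipschitz gradient.
\end{proof}

\begin{lemma}\label{lem:B}
The following statements hold for $a,\xi\in\R^d$ and $s\ge0$, where $k(0)=0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\xi\mapsto\sqrt{B(a,\xi)}$ is $\sqrt2$-Lipschitz, and $B(a,\xi)\le2|\xi|^2$.
\item $\sqrt{B(a,s\xi)}\le\sqrt{s\,k(a)|\xi|}+2s\sqrt{g(\xi)}$.
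\item $B(a,\xi)\ge k(a)|\xi|+\frac14g(\xi)-36|a|^2$.
\item The functions $(a,s)\mapsto B(a,s\xi)/\omega(\xi)$, $\xi\neq0$, are uniformly bounded and equicontinuous on compact subsets of $(\R^d\setminus\{0\})\times[0,2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $B(a,\cdot)$ is non-negative and has $4$-Lipschitz gradient. Hence $|\nabla_\xi B|^2\le8B$, which together with $B(a,0)=0$ gives (i).

As $k\ge0$, the function $g$ does not increase in the direction $e$. Therefore $B(a,s|\xi|e)\le s\,k(a)|\xi|$. Now (ii) follows from (i) and the identity
\begin{equation}\label{eq:ray}
\big|\xi-|\xi|e\big|^2=2g(\xi)\,.
\end{equation}

Applying (i) to $g=B(0,\cdot)$ yields $g(a+\xi)\ge\frac12g(\xi)-2|a|^2$ and $g(a)\le2|a|^2$. By \eqref{eq:ray},
\[
-\langle\nabla g(a),\xi\rangle\ge k(a)|\xi|-4|a|\sqrt{2g(\xi)}\ge k(a)|\xi|-\tfrac14g(\xi)-32|a|^2\,.
\]
Adding up these estimates proves (iii).

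For bounded $a$ and $s\le3$ we have $B(a,s\xi)\le C\omega(\xi)$, by (i) if $|\xi|\le1$ and by (ii) otherwise. The function $s\mapsto B(a,s\xi)$ is convex and non-decreasing on $[0,\infty)$, so its slope on $[0,2]$ is at most $B(a,3\xi)\le C\omega(\xi)$. Finally,
\[
\nabla_aB(a,\xi)=\nabla g(a+\xi)-\nabla g(a)-D^2g(a)\xi
\]
is bounded by $8|\xi|$. Since $g$ is smooth away from $0$, it is also bounded by $C|\xi|^2$ for $a$ in a compact subset of $\R^d\setminus\{0\}$. This proves (iv).
\end{proof}

\end{document}
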